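# Exact threshold for the phase separation of quantized vortices in the pair-interaction model of two-component miscible Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Tsubota observed numerically that the vortices of two miscible condensates in a circular box separate in space, and they estimated from the vortex pair energies that this begins at $g_{12}\simeq0.618g$. We solve the equilibrium statistical mechanics of these pair energies rigorously, for a large dilute vortex gas at any fixed temperature above pair collapse. The vortices separate if and only if $gg_{12}/(g^2-g_{12}^2)$ exceeds an explicit function of the temperature, the vortex number and the box size. The threshold can take any value between $0$ and $g$. The transition is continuous, and the centers of gravity of the two vortex distributions always move apart. We also prove that at the energies of Onsager vortices the equilibrium does not depend on $g_{12}$. These results concern the vortex model, not the Gross–Pitaevskii dynamics.

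## I. Introduction

Two-dimensional turbulence can organize itself into large coherent flows. Onsager explained this by the statistical mechanics of point vortices, which form like-sign clusters at negative temperature [1]. The mean-field theory of these Onsager vortices is well developed [2,3], and they have been observed in atomic Bose–Einstein condensates (BECs) [4,5].

A two-component BEC has two kinds of vortex interaction. Let both components have atomic mass $m$, density $n_c$ and intra-component coupling $g$, and let $0<g_{12}<g$ be the inter-component coupling. In a box of radius $R_0$, two vortices of the same component with signs $s_i,s_j=\pm1$ and distance $r$ have the energy

$$
2\epsilon_0s_is_j\ln\frac{2R_0}{r},\qquad \epsilon_0=\frac{\pi\hbar^2n_c}{m}. \tag{1}
$$

Two vortices of different components repel regardless of their signs [6]:

$$
U(r)=2\epsilon_0X\,\frac{\xi^2}{r^2}\ln\frac{r}{2\xi},\qquad X=\frac{g\,g_{12}}{g^2-g_{12}^2}. \tag{2}
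$$

Here $\xi=\hbar/\sqrt{2mgn_c}$ is the coherence length.

In simulations of the Gross–Pitaevskii (GP) equations, Han and Tsubota found Onsager vortices at small $g_{12}$ and a spatial separation of the vortices of the two components at large $g_{12}$ [7,8]. They saw two patterns. In Type I the vortex regions lie side by side and have distinct centers of gravity. In Type II one region is split by the other, and the centers nearly coincide. They estimated the threshold by setting $X=1$, which gives $g_{12}\simeq0.618g$. Later simulations showed that the coupling also causes vortex clusters to decay [9], and the motion of one vortex per component has been studied in detail [10]. To our knowledge, the threshold has not been derived from Eqs. (1) and (2).

A single component is a neutral two-dimensional Coulomb gas. Its equation of state [11], stability [12], thermodynamic limit [13,14] and large deviations [15] are known. Demixing by a weak long-range repulsion is also classical [16–18]. We borrow from both subjects. The additional difficulty is that the singular logarithmic interaction must be controlled beyond the leading order of the free energy, because the shape of the vortex regions is decided at the next order.

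Here we determine the threshold, the order parameter and the type of separation for the $N$-vortex system defined by Eqs. (1) and (2), with no mean-field assumption.

Section II defines the model. Section III A states the phase diagram, and Sec. III B determines the type of separation. Sections III C–E prove the main theorem. Section IV gives the conclusions and the limits of the results.

## II. Model

We measure positions in units of $R_0$, so that the box is the unit disc $D$, and write $\langle u\rangle=\pi^{-1}\int_Du$. Each component has $N$ vortices, $N/2$ of each sign, located at $x_i$ for component 1 and at $y_j$ for component 2. The energy is

$$
E=\epsilon_0[H(x)+H(y)]+E^{\rm inter},\qquad E^{\rm inter}=\sum_{i,j}U(R_0|x_i-y_j|), \tag{3}
$$

$$
H(x)=-\sum_{i\ne j}s_is_j\ln|x_i-x_j|+\sum_{i,j}s_is_j\,h(x_i,x_j). \tag{4}
$$

As in Ref. [8], we set $U=0$ for $r<2\xi$. The choice $h=0$ gives Eq. (1) up to a constant, and we call it $H_0$. The choice $h=\ln|1-x\bar y|$, in complex notation, adds the image vortices, and we call it $H_D$. All results hold for both.

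At vortex temperature $T>0$ the partition function is $Z=[(N/2)!]^{-4}\int e^{-E/k_BT}dx\,dy$. We put

$$
b=\frac{\epsilon_0}{k_BT},\quad \tau=1-\frac b2,\quad L=\ln\frac{R_0}{2\xi},\quad \Gamma=\frac{2bXN}{\tau}\left(\frac{\xi L}{R_0}\right)^2. \tag{5}
$$

We assume $0<b<1$, which is the whole range in which vortex–antivortex pairs do not collapse [12]. The repulsion becomes

$$
\frac{U(R_0r)}{k_BT}=\frac{\pi\tau\Gamma}{N}\,k(r),\qquad k(r)=\frac{[\ln(r/a)]_+}{\pi L^2r^2},\qquad a=e^{-L}. \tag{6}
$$

We let $N\to\infty$ and $R_0/\xi\to\infty$ at fixed $b$, $X$ and $\Gamma$. Then $N\propto e^{2L}/L^2$. The vortex spacing is of order $L\xi$, so the gas is dilute. Below, $C$ denotes constants independent of $N$.

The vortex distributions, counted without sign, are $\rho_1=N^{-1}\sum_i\delta_{x_i}$ and $\rho_2=N^{-1}\sum_j\delta_{y_j}$. We compare distributions in the bounded-Lipschitz distance.

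## III. Results

### A. Onsager vortices and phase-separated vortices

Let $M\ge0$ be the largest root of $M=\tanh(\Gamma M)$. For $A\subset D$, let $\sigma_A=1$ on $A$ and $\sigma_A=-1$ elsewhere, and define

$$
\mathcal P(A)=\int_A\int_{D\setminus A}\frac{dx\,dy}{|x-y|^2}. \tag{7}
$$

This is a nonlocal perimeter of order zero (compare Ref. [19]). We call $A$ optimal if it minimizes $\mathcal P$ among sets of area $\pi/2$. We also put

$$
\begin{aligned}
f_0&=(1+M)\ln(1+M)+(1-M)\ln(1-M)+\Gamma(1-M^2),\\
J(A)&=\Gamma\left[\frac{4M^2}{\pi^2}\mathcal P(A)-(1-M^2)\right],\qquad J_*=\inf_{|A|=\pi/2}J(A).
\end{aligned} \tag{8}
$$

**Theorem 1.** *Let $\mathcal M$ be the set of pairs $\big((1+M\sigma_A)/\pi,\ (1-M\sigma_A)/\pi\big)$ with $A$ optimal. For every $\eta>0$ there is $c>0$ such that, for large $N$, the probability that $(\rho_1,\rho_2)$ lies farther than $\eta$ from $\mathcal M$ is at most $e^{-cN/L}$. Moreover,*

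$$
-\frac1{\tau N}\ln\frac{Z}{Z|_{g_{12}=0}}=f_0+\frac{J_*}{L}+o(L^{-1}). \tag{9}
$$

For $\Gamma\le1$ we have $M=0$, and both distributions are uniform. For $\Gamma>1$ the box splits into two macroscopic regions of equal area, each rich in the vortices of one component. The transition is continuous, with $M\simeq\sqrt{3(\Gamma-1)}$. The condition $\Gamma>1$ reads $g_{12}>g_{12}^c$, where

$$
\boxed{\ \frac{g_{12}^c}{g}=\frac{\sqrt{1+4\Theta^2}-1}{2\Theta},\qquad \Theta=\frac{k_BT/\epsilon_0-\tfrac12}{2N(\xi/R_0)^2\ln^2(R_0/2\xi)}\ } \tag{10}
$$

The estimate $0.618$ is the special case $\Theta=1$. Since $\Theta$ can be any positive number, the model has no universal threshold. The intra-component interaction enters only through the shift of $k_BT$ by $\epsilon_0/2$.

Onsager vortices have energies of order $\epsilon_0N^2$ and are described by the microcanonical ensemble. There the coupling drops out.

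**Proposition 2.** *Fix $g_{12}<g$, and let $N\to\infty$ and $R_0/\xi\to\infty$ in any way. For uniformly distributed vortices and every $\eta>0$,*

$$
N^{-1}\ln{\rm Prob}\big(E^{\rm inter}>\eta\epsilon_0N^2\big)\to-\infty .
$$

*Proof.* Fix the $x_i$. The variables $Y_j=(N\epsilon_0)^{-1}\sum_iU(R_0|x_i-y_j|)$ are independent and lie in $[0,X/4e]$. Their mean is at most $2X(\xi/R_0)^2(L+\ln2)^2\to0$. Hence the mean of $\exp(t\sum_jY_j)$ is $e^{o(N)}$ for each fixed $t>0$, uniformly in the $x_i$. The probability is therefore at most $e^{-t\eta N+o(N)}$, and $t$ is arbitrary. ∎

Thus the energy shells of width $\eta\epsilon_0N^2$ with and without coupling agree, up to a change of width and a set smaller than any exponential. In the mean-field limit ($N\to\infty$, then $\eta\to0$), the entropy and the most probable distributions are those of $g_{12}=0$. In this model, increasing $g_{12}$ separates a mixed gas at positive temperature, but it does not change an Onsager state.

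### B. Distance between the centers of gravity

For a pair in $\mathcal M$, the centers of gravity lie at $\pm M\langle\sigma_Ax\rangle$. Their distance is $R_{\rm cg}=2MR_0|\langle\sigma_Ax\rangle|$.

**Theorem 3.** *Every optimal set gives*

$$
0.55\,MR_0\le R_{\rm cg}\le\frac{8}{3\pi}MR_0. \tag{11}
$$

The equilibrium separation is therefore of Type I in the sense described above. Type II and concentric patterns have $R_{\rm cg}\simeq0$ and are exponentially improbable.

*Proof.* The upper bound follows from $\langle|x\cdot e|\rangle=4/3\pi$ for a unit vector $e$.

For the lower bound, we first evaluate $\mathcal P$ for a half disc. For radii $r=sr'<r'$ we have

$$
|x-y|^{-2}=(r'^2-r^2)^{-1}\sum_{l\in\mathbb Z} s^{|l|}e^{il(\theta-\theta')}.
$$

Inserting the Fourier series of $\sigma_A$ and integrating by parts gives

$$
\mathcal P=8\int_0^1\frac{s\,ds}{1-s^2}\sum_{l=1,3,\dots}\frac{1-s^l}{l^2}
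=2\int_0^1\frac{\ln^2(1-s)-\ln^2(1+s)}{s}\,ds=\frac72\zeta(3).
$$

An optimal set thus has $\mathcal P(A)\le7\zeta(3)/2$.

Next we decompose $\mathcal P$ along the chords $e\cdot x=p$, where $e$ has angle $\vartheta\in[0,\pi)$. If $s,s'$ are the coordinates of $x,y$ on their common chord, then $dx\,dy=|s-s'|\,ds\,ds'\,dp\,d\vartheta$. Each chord therefore contributes $\iint ds\,ds'/|s-s'|$ over pairs with $s\in A$ and $s'\notin A$.

By the Garsia–Rodemich inequality [20], monotone rearrangement on an interval does not increase $\iint|\psi(s)-\psi(s')|\,|s-s'|^{-1}ds\,ds'$. The contribution is thus smallest when $A$ occupies one end of the chord. If the chord has length $\ell$ and $\sigma_A$ has mean $t$ on it, this smallest value is

$$
-\ell\sum_\pm\frac{1\pm t}2\ln\frac{1\pm t}2=\ell\left[\ln2-\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}\right]\ge\ell\,(1-t^2)\ln2 .
$$

Since $\iint\ell\,dp\,d\vartheta=\pi^2$, we obtain $\mathcal P(A)\ge\pi^2(1-\overline{t^2})\ln2$, where the bar is the mean over chords weighted by length. Hence

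$$
\overline{t^2}\ge1-\frac{7\zeta(3)}{2\pi^2\ln2}>0.385 .
$$

Let $\sigma_j$ be the projection of $\sigma_A$ onto the polynomials of degree $j$ that are orthogonal on $D$ to all polynomials of lower degree. The Chebyshev expansion of the Radon transform on the disc [21] gives

$$
\overline{t^2}=\sum_j\frac{\langle\sigma_j^2\rangle}{j+1}.
$$

Here $\sigma_0=0$ and $\sum_j\langle\sigma_j^2\rangle=1$, so $\overline{t^2}\le\frac13+\frac16\langle\sigma_1^2\rangle$. It follows that $4|\langle\sigma_Ax\rangle|^2=\langle\sigma_1^2\rangle>0.31>0.55^2$. ∎

### C. Intra-component interaction in a single cell

For a bounded convex domain $\Omega$, write the Dirichlet Green function as $G_\Omega=-\ln|x-y|+h_\Omega(x,y)$. Let $H_\Omega$ be Eq. (4) with $h=h_\Omega$. For $q=\sum_is_i\delta_{x_i}$ we write $q(\psi)=\sum_is_i\psi(x_i)$ and $K(q,q)=\sum_{i,j}s_is_jK(x_i,x_j)$.

Suppose that the vortices lie in disjoint cells $c\subset D$. The kernel $G_D-\bigoplus_cG_c$ is positive semidefinite by the Dirichlet principle. So is $-h_D={\rm Re}\sum_{j\ge1}(x\bar y)^j/j$. Their sum $B$ is therefore positive semidefinite, and

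$$
\sum_cH_c\le H_D\le H_0=\sum_cH_c+B(q,q). \tag{12}
$$

Let $Q$ be the unit square, $d(x)$ the distance to its boundary, and $\omega=d^{-1/2}$. For $0<\delta\le1$ define

$$
z_n=\frac1{n!}\sum_{s\in\{\pm1\}^n}\int_{Q^n}e^{-bH_Q-\delta\sum_i\omega(x_i)}dx,\qquad \kappa_n=\frac{\ln z_n}{n}+\tau\ln n . \tag{13}
$$

The term with $\delta$ is an auxiliary penalty that keeps vortices away from the cell walls. A dilation by $\lambda$ adds $n\ln\lambda$ to $H_Q$, so a cell of side $\lambda$ has the weight $\lambda^{2\tau n}z_n$.

Let $\mathbb E_n$ denote the average in the ensemble (13), and put $K=1-h_Q$. Since $Q$ fits in a unit disc, $-h_Q$ and $K$ are positive semidefinite.

**Lemma 4.** *With constants independent of $n$ and $\delta$:*

*(a) $\kappa_n\le C$. This also holds with $\delta=0$ and with $Q$ replaced by any convex subdomain.*

*(b) $\kappa_n\ge-C$ for $n=2j^2$.*

*(c) $z_n^2\le(1+1/n)\,z_{n-1}z_{n+1}$ for odd $n$.*

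*(d) If $n$ is even and $\kappa_n\ge-C$, then $\mathbb E_nK(q,q)\le C'\delta^{-1}n^{2/3}\ln n$.*

*Proof.* (a) We follow Gunson and Panta [14]. Let $r_i$ be the smaller of the distance from $x_i$ to the wall and half the distance to the nearest vortex. Smear each vortex over the circle of radius $r_i$. The smeared energy is nonnegative and equals $H_\Omega-\sum_i\ln r_i$. The discs are disjoint, so $\pi\sum_ir_i^2\le1$ and

$$
e^{-bH_\Omega}\le e^n\prod_ir_i^{-b}e^{-\pi nr_i^2}.
$$

Draw an arrow from each vortex to the vortex or wall that determines $r_i$. Almost everywhere, the only cycles are mutual pairs. There are at most $3^nn^{n-j-l}$ graphs with $j$ mutual pairs and $l$ arrows to the wall.

Integrate inward from the leaves. An ordinary vortex contributes at most $Cn^{b/2-1}$. A mutual pair contributes at most $Cn^{b-1}$, and a vortex pointing to the wall at most $Cn^{(b-1)/2}$; both use $b<1$. The total is at most $C^nn^{bn/2}$. Multiplication by $2^n/n!$ proves (a).

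(b) Divide $Q$ into $j^2$ equal squares, and place one vortex and one antivortex uniformly in each. This has phase volume $j^{-2n}$. The mean interaction between different squares vanishes, so the mean of $H_Q\le H_0$ is at most $n\ln(\sqrt2/j)$. The mean of $\sum_i\omega(x_i)$ is $n\int_Q\omega$. Jensen's inequality gives (b).

(c) We use the sine-Gordon representation [13,22]. Extend $G_Q$ by zero and mollify it in both variables, and let $Y$ be the centered Gaussian field with covariance $2bG_Q$. Then $n!\,z_n$ is the Gaussian mean of $V^n$, where

$$
V=2\int_Q p\cos Y,\qquad p(x)=e^{bG_Q(x,x)-bh_Q(x,x)-\delta\omega(x)}.
$$

The Cauchy–Schwarz inequality gives (c).

The mollification can be removed here and below. The one-body factor $e^{-bh_Q-\delta\omega}$ is bounded, because $h_Q(x,x)\ge\ln d(x)$. By Jensen's inequality, the mollified pair weight is at most the mollification of the true pair weight. The latter is integrable by (a), because $h_Q(x,x)\le0$. The weights therefore converge in $L^1$.

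(d) For even $n$, both $V^n$ and $V^{n-2}$ are nonnegative. As in Ref. [22], this gives

$$
\mathbb E_nq(\psi)^2\le\frac{\|\nabla\psi\|_2^2}{4\pi b}\quad(\psi\in C_c^\infty(Q)),\qquad \mathbb E_nq(\psi)^2\le\mathbb E_n\sum_i\psi(x_i)^2 . \tag{14}
$$

For the first bound, put $\gamma=-\Delta\psi/2\pi$. The Gaussian mean of $(\int\gamma Y)^2V^n\ge0$ equals $n!\,z_n\,\mathbb E_n[\,b\|\nabla\psi\|_2^2/\pi-4b^2q(\psi)^2]$. For the second, the off-diagonal terms of $q(\psi)^2$ are a positive multiple of the Gaussian mean of $-(\int p\psi\sin Y)^2V^{n-2}\le0$.

The kernel $K$ is harmonic in each variable, so $K(x,y)=\sum_\alpha\psi_\alpha(x)\psi_\alpha(y)$ with harmonic $\psi_\alpha$. We have $\sum_\alpha\psi_\alpha^2\le\ln(e/d)$. The interior gradient estimate then gives $\sum_\alpha|\nabla\psi_\alpha|^2\le Cd^{-2}\ln(e/d)$.

Let $\chi$ be a smooth cutoff that vanishes for $d<\ell/2$ and equals one for $d>\ell$, with $|\nabla\chi|\le C/\ell$. Apply the first bound in (14) to $\chi\psi_\alpha$ and the second to $(1-\chi)\psi_\alpha$. Summing over $\alpha$ gives

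$$
\mathbb E_nK(q,q)\le C\ln\frac e\ell\left[\frac1\ell+\ell^{1/2}\,\mathbb E_n\sum_i\omega(x_i)\right].
$$

By Jensen's inequality, (a) and the hypothesis,

$$
\delta\,\mathbb E_n\sum_i\omega(x_i)\le\ln\frac{z_n|_{\delta=0}}{z_n}\le Cn .
$$

The choice $\ell=n^{-2/3}$ proves (d). ∎

### D. Dependence of the vortex distribution on the inter-component interaction

From now on we take

$$
\delta=L^{-2},\qquad n_0=L^{18},\qquad \lambda^2=\pi n_0/N,\qquad r_0=L^2\lambda .
$$

Then $r_0/a\propto L^{12}$. Let $k_1(r)=(1-C_0L^{-2})k(r)$ for $r>r_0$, and $k_1=0$ otherwise. For a sufficiently large constant $C_0\ge1$, we have $k_1(|x-y|)\le k(|x'-y'|)$ whenever $|x-x'|$ and $|y-y'|$ are at most $\sqrt2\lambda$.

For densities $u,v\ge0$ with $\langle u\rangle,\langle v\rangle\le1$, define

$$
F_k[u,v]=\langle u\ln u+v\ln v\rangle+\frac\Gamma\pi\iint_{D^2}k(|x-y|)\,u(x)v(y)\,dx\,dy. \tag{15}
$$

We also put $\nu=2-\langle u\rangle-\langle v\rangle$, $\ \mu=1+\ln(1+M)+\Gamma(1-M)$ and $\tilde F=F_{k_1}+(\mu+1)\nu$.

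**Lemma 5.** *(a) Suppose that $L(\tilde F[u,v]-f_0)$ is bounded above along a sequence. Then, along a subsequence, $u\to1+M\sigma_A$ and $v\to1-M\sigma_A$ in $L^1$ for some $A$ of area $\pi/2$, and $\liminf L(\tilde F-f_0)\ge J(A)$.*

*(b) If $|A|=\pi/2$ and $\mathcal P(A)<\infty$, then $F_k[1+M\sigma_A,1-M\sigma_A]\le f_0+J(A)/L+o(1/L)$.*

*Proof.* Put

$$
\varphi(u)=u\ln u-\mu(u-1)-f_0/2,\qquad \Phi(u,v)=\varphi(u)+\varphi(v)+\Gamma uv .
$$

We first show that $\Phi\ge0$, with zeros exactly at $(1\pm M,1\mp M)$. These are critical points with $\Phi=0$. The minimum of $\Phi$ is attained in the interior, where $\ln u+\Gamma v=\ln v+\Gamma u=\mu-1$.

A solution with $u>v$ has $\Gamma u=te^t/\sinh t$ and $\Gamma v=te^{-t}/\sinh t$, where $t>0$ solves

$$
\ln\frac t{\sinh t}+t\coth t=\mu-1+\ln\Gamma .
$$

The left side increases from $1$, since its derivative is $1/t-t/\sinh^2t>0$. For $\Gamma\le1$ the right side is $\Gamma+\ln\Gamma\le1$, so $(1,1)$ is the only critical point. For $\Gamma>1$ the unique solution is $t=\Gamma M$, and the right side exceeds $1$. The critical point with $u=v$ then has $\Gamma u>1$ and is a saddle. This proves the claim.

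Next let $w(x)=\int_Dk_1(|x-y|)\,dy$. Expanding $\Phi$ gives the identity

$$
\tilde F-f_0=\frac1\pi\iint k_1\,\Phi(u(x),v(y))\,dx\,dy+\big\langle(1-w)[\varphi(u)+\varphi(v)]\big\rangle+\nu. \tag{16}
$$

Let $R(\theta)$ be the distance from $x$ to the wall in the direction $\theta$. For the kernel $k$, the weight $w$ is the angular mean of $[1+L^{-1}\ln R(\theta)]_+^2$. Passing to $k_1$ changes it by $O(L^{-2}\ln^2L)$. We have $R(\theta)R(\theta+\pi)=1-|x|^2$ and $1-|x|\le R\le2$. It follows that $w\le1$ for $k_1$, and that for both kernels

$$
L(1-w)\to-\ln(1-|x|^2)
$$

with an integrable majorant. The limit has mean $1$.

For (a), $\varphi$ is bounded below, so the middle term of (16) is at least $-C/L$. The other two terms are nonnegative and hence $O(1/L)$. The entropies are bounded, so $u$ and $v$ are uniformly integrable.

Pass to a subsequence along which $u$ and $v$ generate Young measures $\alpha_x$ and $\beta_x$, and put $\bar\Phi(x,y)=\iint\Phi\,d\alpha_x\,d\beta_y$. Since $Lk_1(r)\to1/\pi r^2$ locally uniformly for $r>0$, truncation and monotone convergence give

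$$
C\ge\liminf\frac L\pi\iint k_1\Phi\ge\frac1{\pi^2}\iint\frac{\bar\Phi(x,y)}{|x-y|^2}\,dx\,dy. \tag{17}
$$

Consequently $r^{-2}\iint_{|x-y|<r}\bar\Phi\to0$ as $r\to0$. The function $\min(\Phi,1)$ is a uniform limit of finite sums of products of bounded continuous functions. Continuity of translations in $L^1$ therefore shows that $\alpha_x\otimes\beta_x$ is carried by the zeros of $\Phi$ for almost every $x$.

A product measure carried by these zeros is a point mass. This proves the convergence in $L^1$. If $M>0$, then $\nu\to0$ gives $|A|=\pi/2$; if $M=0$, we may take a half disc for $A$.

Since $\Phi(1+M,1+M)+\Phi(1-M,1-M)=4\Gamma M^2$, the right side of (17) equals $4\Gamma M^2\mathcal P(A)/\pi^2$. Also $\varphi(1+M)+\varphi(1-M)=-\Gamma(1-M^2)$. Fatou's lemma for the middle term of (16) completes (a).

For (b), use (16) with the kernel $k$ and $\nu=0$, together with $k(r)\le(L+\ln2)/\pi L^2r^2$ for $r\le2$. ∎

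### E. Bounds on the partition function

We now prove Theorem 1. Put

$$
\kappa=\max\{\kappa_n:\ n\text{ even},\ L^{15}\le n\le L^{19}\},\qquad \kappa'=\kappa+\tau\ln(\pi/N).
$$

Lemma 4(a,b) gives $|\kappa|\le C$. We do not need the value of $\kappa$, because it cancels between the two bounds.

*Upper bound.* Cover $D$ by a square grid of side $\lambda$ with offset $t$. Let $\omega_t$ be the function $\omega$ rescaled to each cell. By Jensen's inequality, the average over $t$ of $\exp(-\delta\sum\omega_t)$, with the sum over all $2N$ vortices, is at least $e^{-C\delta N}$. We may thus insert this factor into $Z$ at a cost $e^{o(N/L)}$ and estimate each offset separately.

We use the first inequality in (12), fix the number of vortices of each component in each cell, and drop the constraint on the signs. There are $\exp[O(Nn_0^{-1}\ln n_0)]=e^{o(N/L)}$ choices of these numbers.

For a given component, call a cell regular if it lies inside $D$ and holds $n\le L^{19}-1$ vortices. Its weight satisfies

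$$
\lambda^{2\tau n}z_n\le\exp\left[n\kappa'-\tau n\ln(n/n_0)+CL^{15}\right].
$$

This follows from Lemma 4(a) for $n<L^{15}+1$. For larger $n$ it follows from the definition of $\kappa$ if $n$ is even, and from Lemma 4(c) and the convexity of $n\ln n$ if $n$ is odd. The terms $CL^{15}$ add up to $O(N/L^3)$.

By Lemma 4(a), any other cell has weight at most $\exp[n\kappa'+Cn-\tau n\ln(n/n_0)]$. For an overfull cell and large $L$, this is at most $\exp[n\kappa'-\tau(\mu+1)n]$. For a cell meeting $\partial D$, the same bound holds with an extra factor $e^{Cn_0}$. There are $O(1/\lambda)$ such cells, so these factors give $e^{O(N\lambda)}$.

Let $u=n/n_0$ on the regular cells of component 1 and $u=0$ elsewhere, and define $v$ likewise for component 2. Then $N\nu$ counts the vortices in irregular cells. Equation (6) and the choice of $k_1$ give

$$
\frac{E^{\rm inter}}{k_BT}\ge\frac{\tau\Gamma N}{\pi}\iint k_1\,u(x)v(y)\,dx\,dy .
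$$

For any event $\mathcal E$ we conclude that

$$
\ln[Z\,{\rm Prob}(\mathcal E)]\le2N\kappa'-\tau N\inf_{\mathcal E}\tilde F+o(N/L). \tag{18}
$$

The infimum runs over all pairs $(u,v)$ obtained from configurations in $\mathcal E$ and any offset.

*Lower bound.* Let $A$ have area $\pi/2$ and a piecewise smooth boundary. Put $u=1+M\sigma_A$ and $v=1-M\sigma_A$, and let $n$ be the even number at which $\kappa$ is attained.

By Lemma 4(d) and Markov's inequality, the cell configurations with $K(q,q)\le CL^2n^{2/3}\ln n$ have weight at least $z_n/2$. Among them, a subset $S$ with fixed net circulation has weight at least $z_n/(2n+2)$.

We build component 1 in three steps. Component 2 is built independently, with $A$ and $D\setminus A$ exchanged.

1. Put $\lambda_\pm^2=(1-L^{-2})\pi n/[N(1\pm M)]$ and $\Lambda=L^2\lambda_-$. Tile $A$ with squares of side $\lambda_+$ and $D\setminus A$ with squares of side $\lambda_-$, staying at distance $2\Lambda$ from $\partial A$ and $\partial D$. Each occupied cell holds $n$ vortices. In the two regions, occupy the largest even numbers of cells that hold at most $N(1\pm M)/2$ vortices. The excluded strips have area $O(\Lambda)$, so there is room for these cells and for a spare one. Distribute the remaining vortices, fewer than $4n$ and half of each sign, uniformly in the spare cell.
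2. Group the occupied cells into pairs. One cell of each pair takes a configuration from $S$, and the other a sign-reversed one, so the pair is neutral. Reverse all signs in each pair independently with probability $1/2$. This use of charge conjugation goes back to Griffiths [23].
3. Translate the whole arrangement by a vector distributed uniformly in a square of side $\Lambda$ centered at the origin.

For each outcome of the reversals and translations, the integral over these configurations is a lower bound for $Z$. We use $H\le H_0$ from (12), apply Jensen's inequality to all energy not contained in the cell weights, and average over the outcomes. There are three contributions.

The logarithms of the cell weights of component 1 add up to

$$
N\kappa'-\tau N\langle u\ln u\rangle+O(N/L^2),
$$

and likewise for component 2. The spare cell changes this by at most a power of $L$.

In the mean of $B(q,q)$, the terms between different pairs vanish, as does their mean interaction with the spare cell. Since $B$ is positive semidefinite, the rest is at most $2\sum_cB(q_c,q_c)$. On a cell of side $\lambda_\pm$, the rescaled kernel is $B=-h_Q+\ln(1/\lambda_\pm)$, so $B(q_c,q_c)\le CL\,K(q_c,q_c)$. Because $n\ge L^{15}$, the total is at most

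$$
CNL^3n^{-1/3}\ln n=o(N/L).
$$

Finally, after step 3 the mean vortex densities are at most $[1+O(L^{-2})]Nu/\pi$ and $[1+O(L^{-2})]Nv/\pi$. The components are independent, so the mean of $E^{\rm inter}/k_BT$ is at most $(\tau\Gamma N/\pi)\iint kuv+O(N/L^2)$.

Together with Lemma 5(b), these estimates give

$$
\ln Z\ge2N\kappa'-\tau N\left[f_0+J(A)/L\right]-o(N/L). \tag{19}
$$

Sets with piecewise smooth boundary approach the infimum $J_*$, by the usual argument for nonlocal perimeters [24]. Given any $A$ with $\mathcal P(A)<\infty$, dilate it by $1+\eta$ and mollify its indicator at the scale $\eta/2$ to obtain $\psi$. The coarea formula and convexity give

$$
\int_0^1\mathcal P(\{\psi>t\})\,dt=\frac12\iint\frac{|\psi(x)-\psi(y)|}{|x-y|^2}\,dx\,dy\le(1+\eta)^2\mathcal P(A).
$$

As $\eta\to0$, suitable regular level sets therefore converge to $A$ with $\limsup\mathcal P\le\mathcal P(A)$. Their area is corrected by adding or removing a small disc, which raises $\mathcal P$ by at most the perimeter $\mathcal P$ of that disc. Thus (19) holds with $J_*$ in place of $J(A)$.

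*Completion of the proof.* Let $\mathcal E$ be the whole phase space. Equations (18) and (19) and Lemma 5(a) give

$$
\ln Z=2N\kappa'-\tau N(f_0+J_*/L)+o(N/L).
$$

For $M>0$ they also show that an optimal set exists. The same estimates with $\Gamma=0$ give $\ln Z|_{g_{12}=0}=2N\kappa'+o(N/L)$, which proves (9).

Now let $\mathcal E$ be the event that $(\rho_1,\rho_2)$ lies farther than $\eta$ from $\mathcal M$. Suppose that $\liminf L(\inf_{\mathcal E}\tilde F-f_0)\le J_*$. Lemma 5(a) then gives a sequence of pairs $(u,v)/\pi$ that converges to an element of $\mathcal M$. These pairs differ from the corresponding $(\rho_1,\rho_2)$ by $O(\lambda+\nu)\to0$, which contradicts the definition of $\mathcal E$.

The lower limit therefore exceeds $J_*$, and (18) gives ${\rm Prob}(\mathcal E)\le e^{-cN/L}$. ∎

## IV. Conclusions

We have solved the equilibrium problem for the vortex energies that Han and Tsubota used to interpret their simulations. At positive temperature the vortices separate exactly when $g_{12}$ exceeds the value in Eq. (10), and the contrast between the two regions obeys $M=\tanh(\Gamma M)$. The regions minimize a nonlocal perimeter, which selects Type I and excludes Type II. At Onsager energies the coupling has no effect on the limiting equilibrium. This suggests that the observed passage from Onsager vortices to separated vortices involves a loss of vortex energy, for example to sound.

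The theorems are asymptotic in $N$ and $\ln(R_0/\xi)$. The simulations of Ref. [8] start from 120 vortices and do not conserve their number, so we make no numerical comparison with them. We have also not proved that the optimal region is exactly a half disc.

The main limitation is the pairwise sum in Eq. (3). The GP energy contains many-vortex terms of the same order, because the inter-component energy depends on the square of the total velocity of each component. We expect these terms to screen the tail of Eq. (2), so that a screening length replaces $R_0$ in the logarithm of Eq. (10). Deriving the threshold from the GP equations themselves remains open.

An experimental test requires only the vortex positions in each component, without their signs. At fixed vortex temperature and box size, the model predicts that $gg_{12}^c/[g^2-(g_{12}^c)^2]$ is inversely proportional to $N$. Above the threshold, it predicts that $R_{\rm cg}$ grows in proportion to $M$.
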